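\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\st}{\le_{\mathrm{st}}}
\DeclareMathOperator{\dest}{dest}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Sharp bounds for extremist and removal flip processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen the main results of Ara\'ujo, Hladk\'y, Hng and \v Sileikis on two classes of flip processes. The extremist flip process of order $k$ drives every graphon of density below a threshold $\theta(k)$ to the zero graphon. The quantity $\frac12-\theta(k)$ was known to lie between $2^{-O(k^2)}$ and $O(k^{-1/2})$. We prove that it equals $\big(\frac{7\sqrt2-5}{6}+o(1)\big)\frac1k$.

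For the $F$-removal flip process, the convergence time was known to be finite. We show that it is equivalent to the optimal bound in the graph removal lemma for $F$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Flip processes}
Garbe, Hladk\'y, \v Sileikis and Skerman \cite{GHSS} introduced a family of random graph processes driven by local replacements. A \emph{rule} of order $k$ prescribes a (possibly random) replacement for each graph on $[k]$. One step of the \emph{flip process} picks $k$ distinct vertices of an $n$-vertex graph at random and rewrites the graph they induce according to the rule. Over $\Theta(n^2)$ steps the process follows a deterministic \emph{trajectory} $t\mapsto\Phi^tW$ in the space of graphons \cite{GHSS}. Hng \cite{Hng} determined when two rules have the same trajectories.

\subsection{Destinations}
If $\Phi^tW$ converges in the cut norm as $t\to\infty$, its limit is the \emph{destination} $\dest(W)$. Ara\'ujo, Hladk\'y, Hng and \v Sileikis \cite{AHHS} studied destinations for several natural rules. For some of these the trajectories can be written down. For the extremist rules and the removal rules they cannot, and the estimates in \cite{AHHS}, which to our knowledge have not been improved, leave wide gaps.

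\subsection{Our results}

\subsubsection{Extremist flip processes (Sections~\ref{sec:ext}--\ref{sec:reg})}
The \emph{extremist rule} of order $k$ replaces the drawn graph by a clique if it has more than $\frac12\binom k2$ edges, and by an independent set if it has fewer. A tie changes nothing. The \emph{density threshold} $\theta(k)$ is the supremum of all $p$ such that every graphon of density at most $p$ has destination $0$. By \cite[Theorems 7.4 and 7.7]{AHHS}, for large $k$,
\begin{equation}\label{eq:old}
\tfrac12-\sqrt{48/k}\le\theta(k)\le\tfrac12-2^{-(1+o(1))k^2/2}\;.
\end{equation}
We find both the order of $\frac12-\theta(k)$ and the leading constant.

\begin{thm}\label{thm:ext}
Let $c_*:=(7\sqrt2-5)/6=0.81658\ldots$. Then, as $k\to\infty$,
\[\theta(k)=\frac12-\frac{c_*+o(1)}{k}\;.\]
\end{thm}

The problem reduces to asking how far the median number of edges in a $k$-vertex sample of a graphon can exceed its mean. The answer is $(c_*+o(1))k/2$. It is attained near the \emph{quasi-star}, the complement of a clique of measure $1/\sqrt2$. The argument for almost degree-regular graphons needs a few numerical values of explicit one-variable functions, which are collected in Lemma~\ref{lem:num}. The weaker statement $\theta(k)=\frac12-\Theta(1/k)$ is proved within Section~\ref{sec:ext} and does not use them.

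\subsubsection{Removal flip processes (Section~\ref{sec:rem})}
Let $F$ be a graph on $[k]$. The \emph{$F$-removal rule} deletes the edges of $F$ whenever the drawn graph contains all of them. Its \emph{convergence time} $\tau_F(\eps)$ is the supremum of all $t$ such that $\|\Phi^tW-\dest(W)\|_\square\ge\eps$ for some graphon $W$. Let $\omega_F(\eps)$ be the largest $\eta\le\eps$ such that $\|U-W\|_\square<\eta$ implies $\|\dest(U)-\dest(W)\|_\square\le\eps$.

Theorems 10.7 and 10.9 of \cite{AHHS} state that $\omega_F(\eps)>0$ and $\tau_F(\eps)<\infty$. They are proved with Szemer\'edi's regularity lemma and a compactness argument, and no bound is given. The authors ask whether the removal lemma could be used instead. We show that it can, and that this loses essentially nothing.

Call an $n$-vertex graph \emph{$\eps$-far} if more than $\eps n^2/2$ edges must be deleted to destroy all its copies of $F$. Set
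\[\delta_F(\eps):=\liminf_{n\to\infty}\min\{t(F,G): G\text{ is an $\eps$-far graph on $n$ vertices}\}\;.\]
The removal lemma says that $\delta_F(\eps)>0$. Fox \cite{Fox} proved that $1/\delta_F(\eps)$ is at most a tower of twos of height $O_F(\log(1/\eps))$.

\begin{thm}\label{thm:rem}
Let $F$ have $m\ge2$ edges. There is $C=C(F)$ such that for all sufficiently small $\eps>0$,
\begin{gather}
\frac{\eps}{2m\,\delta_F(2\eps)}\le\tau_F(\eps)\le\frac{\eps}{2m(m-1)\,\delta_F(\eps/m)}\;,\label{eq:tau}\\
\frac\eps3\exp\Big(-\frac{C}{\delta_F(\eps/3m)}\Big)\le\omega_F(\eps)\le\frac{C}{\sqrt{\log(1/\delta_F(2\eps))}}\;.\label{eq:omega}
\end{gather}
In particular, $\tau_F(\eps)$ and $1/\omega_F(\eps)$ are at most towers of height $O_F(\log(1/\eps))$.
\end{thm}

Thus any better bound on $\tau_F$ is a better bound in the removal lemma, and conversely. We do not determine the growth of $1/\delta_F$ itself, and \eqref{eq:omega} ties $\omega_F$ to $\delta_F$ only up to an exponential.

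\section{Definitions and basics}

\subsection{Graphons and trajectories}
Graphons live on an atomless probability space $(\Omega,\pi)$, and our notation follows \cite{Lov}. We write $t(F,W)$ for the homomorphism density and $W_G$ for a graphon representing a graph $G$. The random graph $\G(k,W)$ is sampled using independent points $U_1,\dots,U_k\in\Omega$. By \cite[Lemma 10.16]{Lov}, with probability at least $1-\exp(-n/(2\log_2n))$ the cut distance between $\G(n,W)$ and $W$ is at most $22/\sqrt{\log_2n}$.

We use the following facts about a rule of order $k$, taken from \cite{GHSS} (see also \cite[Section 3]{AHHS}).
\begin{itemize}
\item $\|\Phi^tW-W\|_\infty\le k(k-1)t$.
\item $\|\Phi^tU-\Phi^tW\|_\square\le e^{C_kt}\|U-W\|_\square$ for a constant $C_k$.
\item A step graphon remains a step graphon with the same steps.
\item At a graphon $W$, the time derivative of the density is twice the expected change in the number of edges when the rule is applied to $\G(k,W)$.
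\end{itemize}

\subsection{Probability}
The letters $Z,Z_0,Z_1,\dots$ denote independent standard Gaussians, and $X\st Y$ means that $\P(X>y)\le\P(Y>y)$ for all $y$. Cantelli's inequality says that $\P(Y\ge u)\le\Var Y/(\Var Y+u^2)$ if $\E Y=0<u$. We need three further tools.

\begin{thm}[{Chen and Shao \cite[Theorem 3.1]{CS}}]\label{thm:CS}
Let $k\ge3$, and let $h$ be a symmetric kernel with mean zero and $\|h\|_2\le1$. Put $\vp(x)=\int h(x,y)\D\pi(y)$, and suppose that $v=\|\vp\|_2^2>0$. Then for all $z$,
\[\Big|\P\Big(\frac1{k-1}\sum_{i<j}h(U_i,U_j)\le z\sqrt{kv}\Big)-\P(Z\le z)\Big|\le\frac{1+\sqrt2}{\sqrt{2(k-1)v}}+\frac{6.1\,\|\vp\|_3^3}{\sqrt k\,v^{3/2}}\;.\]
\end{thm}

\begin{thm}[Prawitz \cite{Pr}]\label{thm:Pr}
For $T>0$ put $M_T(t):=\frac\pi T\big(1-\frac tT\big)\big(\cot\frac{\pi t}T+i\big)+\frac1T$. Then $t|M_T(t)|\le1.026$ on $(0,T)$, and every integrable random variable $Y$ satisfies
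\[\P(Y\ge c)\le\frac12+\frac1\pi\int_0^T\Im\big(M_T(t)e^{-ict}\,\E e^{itY}\big)\D t\;.\]
\end{thm}

Finally, let $B\sim\mathrm{Bin}(k,r)$ with $r$ bounded away from $0$ and $1$, and let $b$ be an integer with $b-kr=O(1)$. Then \cite[Chapter VII]{Us}
\begin{equation}\label{eq:Us}
\P(B\le b)=\frac12+\frac{b+\frac12-kr+\frac16(1-2r)}{\sqrt{2\pi kr(1-r)}}+O(1/k)\;.
\end{equation}

\section{Extremist flip processes}\label{sec:ext}

\subsection{The edge count of a sample}
Given a graphon $W$, write
\[N:=\tbinom k2,\qquad X:=e(\G(k,W)),\qquad p:=\|W\|_1,\qquad u:=k(\tfrac12-p)\;.\]
We slow down time by setting $W_t:=\Phi^{t/(k(k-1))}W$. Then $\|W_t-W\|_\infty\le t$, and
\begin{equation}\label{eq:ode}
\frac{\mathrm d}{\mathrm dt}\|W_t\|_1=q(W_t)-\|W_t\|_1,\qquad\text{where } q(W):=\P(X>N/2)+\tfrac12\P(X=N/2)\;.
\end{equation}
The rule commutes with complementation. Hence every graphon of density above $1-\theta(k)$ has destination $1$.

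Put $Y:=k(X/N-p)$, so that $X\ge N/2$ exactly when $Y\ge u$. Put $K:=2W-1$ and $\bar p:=2p-1$, and write
\[K(x,y)=\bar p+\vp(x)+\vp(y)+K_0(x,y),\qquad\text{where }\vp:=2(\deg_W-p)\;.\]
The function $\vp$ has mean zero and takes values in $[-1-\bar p,1-\bar p]$. The operator $K_0$ annihilates constants. Set $v:=\|\vp\|_2^2$ and $\sigma^2:=kv$. If $W$ is $\{0,1\}$-valued, then $\|K_0\|_2^2=1-\bar p^2-2v$, so that $\sigma\le\sqrt k$, and
\begin{equation}\label{eq:hoeff}
Y=L+R,\qquad L:=\sum_i\vp(U_i),\qquad R:=\frac1{k-1}\sum_{i<j}K_0(U_i,U_j)\;.
\end{equation}
The terms $L$ and $R$ are uncorrelated, with $\E L^2=\sigma^2$ and $\E R^2\le1$.

\subsection{The lower bound}

\begin{prop}\label{prop:static}
Let $c>c_*$ and let $k$ be sufficiently large. Then every graphon with $c\le u\le7\sqrt k$ satisfies $\P(X\ge N/2)\le p-1/k$.
\end{prop}

By \eqref{eq:ode}, a trajectory starting at density at most $\frac12-\frac ck$ then reaches density at most $\frac12-7/\sqrt k$. By \eqref{eq:old} its destination is $0$. So Proposition~\ref{prop:static} gives the lower bound in Theorem~\ref{thm:ext}.

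The proposition rests on two lemmas, proved in Sections~\ref{sec:irr} and~\ref{sec:reg}. Both concern a sequence of $\{0,1\}$-valued graphons with $u=O(1)$, indexed by $k\to\infty$ (possibly along a subsequence), and a constant $c>c_*$.

\begin{lem}\label{lem:irr}
If $\sigma\to\infty$, then $\limsup\sigma\,(\P(Y\ge c)-\frac12)<0$.
\end{lem}

\begin{lem}\label{lem:reg}
If $\sigma=O(1)$, then $\limsup\P(Y\ge c)<\frac12$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:static}]
For fixed $k$, the law of $X$ depends continuously on $W$ in the cut norm, and $\{0,1\}$-valued graphons are dense. So, after decreasing $c$ slightly, it suffices to treat $\{0,1\}$-valued graphons with $c\le u\le8\sqrt k$.

Suppose that $u\ge400$. If $u\ge2\sigma$, then Cantelli's inequality gives $\P(Y\ge u)\le\frac14\le p-\frac1k$. If $u<2\sigma$, we apply Theorem~\ref{thm:CS} to $K-\bar p$. Since $|\vp|\le2$, and $\P(0<Z<z)\ge0.238z$ for $z\le2$, we get
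\[\P(Y\ge u)\le\frac12-\frac{0.238u-14}{\sigma}\le\frac12-\frac{u}{5\sqrt k}\le p-\frac1k\;.\]
Note that this case alone yields $\theta(k)\ge\frac12-\frac{401}k$ for large $k$.

A sequence of counterexamples would therefore have $u<400$. Along a subsequence one of the two lemmas applies. It gives $\P(Y\ge u)\le\P(Y\ge c)\le\frac12-\Omega(k^{-1/2})<p-\frac1k$, a contradiction.
\end{proof}

\subsection{The upper bound}

\begin{prop}
Let $0<c<c_*$ and let $k$ be sufficiently large. Then some graphon of density $\frac12-\frac ck$ has destination $1$.
\end{prop}

\begin{proof}
Fix $\eta\in(0,\frac1{10})$ with $c<c_*-\sqrt2\eta$, and put
\[d:=\frac{4-\sqrt2}6-\eta,\qquad b_0:=\lfloor k/\sqrt2\rfloor-1,\qquad r:=\frac{b_0+d}k\;.\]
Then $r<1/\sqrt2$ and $r=1/\sqrt2-O(1/k)$. Choose $S\subset\Omega$ of measure $r$, and let $W^*$ be $0$ on $S^2$ and $1$ elsewhere. Let $W$ be the multiple of $W^*$ with density $\frac12-\frac ck$. The multiplier is at most $1$ and equals $1-O(1/k)$.

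Consider any graphon $U$ with steps $S$ and $\Omega\setminus S$ such that $\|U-W^*\|_\infty\le\delta:=2k^{-1/4}$ and $\|U\|_1\ge\frac12-\frac ck$. We claim that $q(U)\ge\frac12+\Omega(k^{-1/2})$.

Sample from $U$, and let $B\sim\mathrm{Bin}(k,r)$ count the sample points in $S$. By \eqref{eq:Us} and the choice of $d$,
\[\P(B\le b_0)=\frac12+\frac{\eta+o(1)}{\sqrt{2\pi kr(1-r)}}\;.\]
Put $f(b):=\E(X\mid B=b)$. The difference $f(b_0)-\E X$ is a linear form in the three values of $U$, with coefficients $O(k)$. For $U=W^*$ it equals
\[Nr^2-\tbinom{b_0}2=\tfrac k2\big(r(1-r)+2rd\big)+O(1)=\tfrac k2\big(c_*-\sqrt2\eta\big)+O(1)\;.\]
Since $\E X\ge N/2-ck/2$, we obtain $f(b_0)\ge N/2+\Omega(k)$. For $0.6k\le b\le b_0$ we have $f(b-1)-f(b)=b-1+O(\delta k)\ge k/2$. Also $\Var(X\mid B)\le\delta N$. So Chebyshev's inequality gives
\[\P(X\le N/2\mid B=b_0-j)=O\big(\delta/(1+j)^2\big)\qquad\text{for }0\le j\le b_0-0.6k\;.\]
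Each value of $B$ has probability $O(k^{-1/2})$, and $\P(B<0.6k)$ is exponentially small. Hence $q(U)\ge\P(B\le b_0)-o(k^{-1/2})$, which proves the claim.

The claim applies to $W_t$ for $t\le k^{-1/4}$, as long as the density has not dropped below its initial value. By \eqref{eq:ode}, the density therefore increases at rate $\Omega(k^{-1/2})$ until it reaches $\frac12+\frac{402}k$, which takes time $O(k^{-1/2})$. As $\frac12+\frac{402}k>1-\theta(k)$, the destination is $1$.
\end{proof}

\section{Irregular graphons}\label{sec:irr}
In this section we prove Lemma~\ref{lem:irr}. Set
\[\mu:=\frac1v\int\vp^3,\qquad\beta:=-\frac1v\langle\vp,K\vp\rangle\;.\]
We show that the median of $Y$ is asymptotically at most $\frac12(\beta-\mu/3+h)$, where $h$ is the span of the lattice containing the values of $\vp$. The terms in $\mu$ and $h$ are those in Esseen's work \cite{Es} on sums of independent variables.

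\subsection{An extremal problem}
Suppose for now that $\bar p=0$, and write $\xi:=\vp(U_1)\in[-1,1]$. Then for all real $s$,
\begin{equation}\label{eq:abcd}
\text{(a) }\beta\le1-|\mu|,\quad\text{(b) }\beta\le\frac{(\E|\xi-s|)^2}v-2s,\quad\text{(c) }\beta^2\le1-2v,\quad\text{(d) }\beta^2\le1-\frac{\E\xi^4}v\;.
\end{equation}
Indeed, (a) follows from $\frac12\int K(x,y)(\vp(x)\mp\vp(y))^2=(\mu\pm\beta)v$ and $|K|\le1$. Next, (b) follows from $\langle\vp-s,K(\vp-s)\rangle=-(\beta+2s)v$. The function $K(x,\cdot)$ has variance at most $1-\vp(x)^2$, so $(K\vp)^2\le v(1-\vp^2)$ pointwise. Together with $\beta^2v^2\le\int\vp^2(K\vp)^2$, this gives (d). Together with Bessel's inequality $\|K\vp\|_2^2\ge v^2+\beta^2v$, it gives (c).

If $\bar p\to0$, we may apply this argument to $(K-\bar p)/(1+|\bar p|)$. So \eqref{eq:abcd} holds for limits as well.

\begin{lem}\label{lem:extremal}
Let $\xi\in[-1,1]$ have mean $0$, variance $v>0$ and third moment $\mu v$, and let $\beta$ satisfy \eqref{eq:abcd}. Suppose that $\xi$ is supported on a translate of $h\mathbb Z$, with $h>0$ maximal. Then $\beta-\mu/3+h\le2c_*$.
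\end{lem}

\begin{proof}
Let $-\alpha<0\le\gamma$ be consecutive points of the lattice, so that $h=\alpha+\gamma$.

\emph{Two values.} If $\xi$ takes only the values $-\alpha$ and $\gamma$, then $v=\alpha\gamma$ and $\mu=\gamma-\alpha$. By (a), and by (b) with $s=\gamma$,
\[\beta-\mu/3+h\le\min\big\{1+\tfrac13(7\alpha-\gamma),\ \gamma/\alpha+\tfrac43(\alpha-\gamma)\big\}\;.\]
If $\alpha\le\sqrt2-1$, the first expression decreases and the second increases in $\gamma$. They agree at $\gamma=\alpha(1+\alpha)/(1-\alpha)$. The common value increases in $\alpha$ and equals $2c_*$ at $\alpha=\sqrt2-1$. If $\alpha\ge\sqrt2-1$, the second expression is linear in $\gamma\in[0,1]$, so it is at most $\max\{\frac43,\frac1\alpha+\frac43(\alpha-1)\}$. This is at most $2c_*$ by convexity in $\alpha$.

\emph{At least three values.} Now $h\le1$ and $\min\{\alpha,\gamma\}\le1-h$. Put $b:=1.633-h$. Since $2c_*>1.633$, we may suppose for a contradiction that $\beta>b+\mu/3$. Then (a) gives $|\mu|<\frac32(1-b)$. Hence $h>0.633$ and $\beta>b_1:=1.9495-1.5h>0$.

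Suppose that $\gamma\le\alpha$. By (c) we have $v<(1-b_1^2)/2\le0.41h^2$, where the last quadratic inequality in $h$ has negative discriminant. On the lattice, $(\xi+\alpha)(\xi-\gamma)\ge2h(\xi-\gamma)_+$. Taking expectations gives $v\ge\alpha\gamma$ and $\E|\xi-\gamma|\le(\gamma^2+v)/h$. With $r:=\gamma/h\le\frac12$ and $y:=v/h^2\in[r(1-r),0.41]$, inequality (b) becomes
\[\beta\le(r^2+y)^2/y-2rh\;.\]
The right-hand side is convex in $y$, and at both endpoints it is convex in $r$. Thus $\beta\le\max\{0.41,\,1.063-h\}<b_1$, a contradiction.

Suppose that $\alpha<\gamma$, so that $\alpha\le\min\{\frac13,1-h\}$. On the lattice, $(\xi+\alpha+h)(\xi+\alpha)\xi(\xi-\gamma)\ge0$. Hence $\E\xi^4/v\ge h^2-3\alpha^2-3\alpha\mu$. Comparing (d) with $\beta^2>(b+\mu/3)^2$ gives
\[b^2+h^2-1<3\alpha^2+\tfrac32(1-b)\,|3\alpha-\tfrac23b|\;.\]
The right-hand side is convex in $\alpha$, so it suffices to refute this at the endpoints.
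\begin{itemize}
\item At $\alpha=0$, the left-hand side is at least $\frac13$ and the right-hand side is at most $\frac14$.
\item At $\alpha=\frac13$ with $h\le\frac23$, they are at least $0.37$ and at most $0.36$, respectively.
\item At $\alpha=1-h$ with $h\ge\frac23$, we have $|3\alpha-\frac23b|\le0.43$. So the inequality implies $-h^2+2.734h-1.334<0.645(h-0.633)$. This fails at $h=\frac23$ and at $h=1$, and by concavity it fails in between.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Lemma~\ref{lem:irr}}
Let $\chi(t):=\int e^{it\vp}$ and $\psi(t):=\E e^{itY}$. The functions $(1-|\chi(t)|^2)/v$ have derivative at most $2t$ in absolute value, and they are at least $t^2/2$ on $[0,1]$. Pass to a subsequence along which they converge locally uniformly to a function $a$, and along which $v$, $\mu$, $\beta$ and the law of $\vp$ converge. Let $2\pi/h$ be the first positive zero of $a$, and put $h=0$ if there is none. We first check that
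\begin{equation}\label{eq:G}
\lim(\beta-\mu/3)+h\le2c_*\;.
\end{equation}
If $h=0$, this follows from (a). If $h>0$ and $\lim v>0$, it is Lemma~\ref{lem:extremal}. If $h>0$ and $v\to0$, then $a(t)=2\int(1-\cos tx)x^{-2}\D\nu(x)$, where $\nu$ is a subsequential limit of the law of $\vp$ reweighted by $x^2/v$. So $\nu$ is supported on $[-1,1]\cap h\mathbb Z\setminus\{0\}$. Hence $h\le1$ and $|\beta|\le\|\vp\|_1^2/v\to0$, and the left-hand side of \eqref{eq:G} is at most $\frac43$.

Fix $T<2\pi/h$, and put $t_0:=\sigma^{-3/4}$. We estimate the integral in Theorem~\ref{thm:Pr} in two ranges.

For $t\le t_0$, expand $e^{itR}$ to first order in \eqref{eq:hoeff}. Since $K_0$ annihilates constants,
\[\int K_0(x,y)e^{it(\vp(x)+\vp(y))}=t^2\beta v+O(t^3v)\;.\]
Therefore
\begin{align*}
\psi(t)&=\chi^k+\tfrac12itk\,\chi^{k-2}\big(t^2\beta v+O(t^3v)\big)+O(t^2)\\
&=e^{-\sigma^2t^2/2}\Big(1+i\sigma^2t^3\big(\tfrac\beta2-\tfrac\mu6\big)+O(\sigma^2t^4+\sigma^4t^6)\Big)+O(t^2)\;.
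\end{align*}
As $M_T(t)e^{-ict}=1/t+i(\pi/T-c)+O(t)$, this range contributes
\begin{equation}\label{eq:main}
\frac{\pi/T-c+\beta/2-\mu/6+o(1)}{\sigma\sqrt{2\pi}}\;.
\end{equation}

For $t_0\le t\le T$ we use the standard splitting of a U-statistic, as in \cite{BGZ}. Here $|\chi(t)|\le\exp(-\Omega(t^2v))$. Put $n:=\lceil k\sigma^{-7/4}t^{-2}\rceil\le k$, so that $|\chi|^{n-2}\le\exp(-\Omega(\sigma^{1/4}))$. Let $R_n$ consist of the terms of $R$ that involve an index in $[n]$. Then $t^2\E R_n^2=O(\sigma^{-7/4})$, and so
\[|\psi(t)|\le|\chi|^n+t\,\big|\E R_ne^{it(Y-R_n)}\big|+O(\sigma^{-7/4})\;.\]
In $Y-R_n$, the points $U_1,\dots,U_n$ appear only through $L$, so we can integrate them out. The pairs inside $[n]$ contribute $O(kt^2v)|\chi|^{n-2}$ to the expectation. For a fixed $i\le n$, the pairs $ij$ with $j>n$ contribute at most
\[\frac{|\chi|^{n-1}}{k-1}\,\E\Big|\sum_{j>n}\big(K_0(e^{it\vp}-1)\big)(U_j)\Big|\le\frac{|\chi|^{n-1}t\sigma}{k-1}\;,\]
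because the summands are independent, with mean zero and $L^2$-norm at most $t\sqrt v$. Thus $|\psi(t)|=O(\sigma^{-7/4})$, and this range contributes $O(\sigma^{-7/4}\log\sigma)=o(1/\sigma)$.

Letting $T\to2\pi/h$ in \eqref{eq:main} and using \eqref{eq:G}, we get $\limsup\sigma(\P(Y\ge c)-\frac12)\le(c_*-c)/\sqrt{2\pi}<0$.\qed

\section{Almost regular graphons}\label{sec:reg}
When $\sigma$ is bounded, $Y$ is not close to a Gaussian. Instead, its limits have the form $J+Q$, where $J$ and $Q$ are independent and
\begin{equation}\label{eq:JQ}
\log\E e^{itJ}=\int(e^{itx}-1-itx)\D\nu(x),\qquad Q=\sum_{j\ge1}\Big(b_jZ_j+\frac{\lambda_j}2(Z_j^2-1)\Big)+\tau Z_0\;.
\end{equation}
Here $\nu$ is a measure on $[-1,1]\setminus\{0\}$ with $\int x^2\D\nu<\infty$, and
\[\sum b_j^2<\infty,\qquad\sum\lambda_j^2\le1,\qquad\tau^2\ge\tfrac12\Big(1-\sum\lambda_j^2\Big)\;.\]
Since $0.8165<c_*$, Lemma~\ref{lem:reg} follows from the next two statements.

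\begin{lem}\label{lem:limit}
In the setting of Lemma~\ref{lem:reg}, some subsequence of $Y$ converges in law to a variable $J+Q$ as in \eqref{eq:JQ}.
\end{lem}

\begin{prop}\label{prop:median}
Every such variable satisfies $\P(J+Q\ge0.8165)<\frac12$.
\end{prop}

\subsection{The limit law}
Decompositions into a second Gaussian chaos and an independent Gaussian are familiar for random quadratic forms; see \cite{BDMM}. The term $J$ comes from rare vertices of atypical degree.

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Write $K_0=\sum_j\lambda_{j,k}f_j\otimes f_j$, where the $f_j$ are orthonormal with mean zero and $|\lambda_{j,k}|$ is non-increasing in $j$. Note that $\|K_0\|_2\to1$. Pass to a subsequence along which $\lambda_{j,k}\to\lambda_j$ and $\sqrt k\langle\vp,f_j\rangle\to b_j$, and along which the law of $\vp$ reweighted by $kx^2$ converges to $\gamma\delta_0+x^2\nu$.

We keep only the indices with $\lambda_j\ne0$. For these, $f_j=K_0f_j/\lambda_{j,k}$ is bounded uniformly in $k$. So for each $\delta>0$ the set $\{|\vp|>\delta\}$ contributes $O(\sqrt kv/\delta)=o(1)$ to $b_j$. Bessel's inequality then gives $\sum b_j^2\le\gamma$.

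Remove the first $r(k)$ of these terms from $K_0$, where $r(k)$ grows slowly (or stops, if there are finitely many terms). We can arrange that $\sum_{j\le r(k)}|\lambda_{j,k}^2-\lambda_j^2|\to0$, and that the remaining kernel $K'$ satisfies $\|K'\|_\infty\le\log k$. Then $\|K'\|_{\mathrm{op}}\to0$ and $\|K'\|_2^2\to2\tau_0^2:=1-\sum\lambda_j^2$. Put
\[S_j:=\frac1{\sqrt k}\sum_if_j(U_i),\qquad D_i:=\frac1{k-1}\sum_{l<i}K'(U_i,U_l),\qquad R':=\sum_iD_i\;.\]
For fixed $r$, the variables $R$ and $\sum_{j\le r}\frac{\lambda_j}2(S_j^2-1)+R'$ differ by a term with second moment at most $\sum_{j>r}\lambda_j^2+o(1)$. It therefore suffices to find the joint limit of $(L,S_1,\dots,S_r,R')$.

Fix real numbers $t,t',s_1,\dots,s_r$, and put $\xi:=t\vp+k^{-1/2}\sum s_jf_j$. Then $\|\xi\|_2=O(k^{-1/2})$. We claim that
\[\E\big(e^{i\xi(U_n)+it'D_n}\mid U_1,\dots,U_{n-1}\big)=\int e^{i\xi}-\tfrac12t'^2\,\E D_n^2+\mathrm{err}_n,\qquad\E|\mathrm{err}_n|=o(1/k)\]
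uniformly in $n\le k$. To see this, expand $e^{it'D_n}$ to second order.
\begin{itemize}
\item The linear term is $\frac{it'}{k-1}\sum_{l<n}(K'(e^{i\xi}-1))(U_l)$. Its $L^2$-norm is $O(\|K'\|_{\mathrm{op}}/k)$.
\item We have $\|D_n\|_4=O(k^{-1/2}\log k)$. So the cubic remainder is $o(1/k)$, and so is the effect of dropping $e^{i\xi}$ from the quadratic term.
\item The conditional second moment of $D_n$ is $(k-1)^{-2}\sum_{l,l'<n}(K'\circ K')(U_l,U_{l'})$. Its standard deviation is $O(\|K'\|_{\mathrm{op}}/k)+o(1/k)$.
\end{itemize}
Iterating over $n$, we find that the logarithm of the joint characteristic function tends to
\[\lim k\int(e^{i\xi}-1)-\frac{\tau_0^2t'^2}2=\log\E e^{itJ}-\frac{\gamma t^2}2-t\sum_{j\le r}b_js_j-\frac12\sum_{j\le r}s_j^2-\frac{\tau_0^2t'^2}2\;.\]
This proves the lemma, with $\tau^2=\tau_0^2+\gamma-\sum b_j^2$.
\end{proof}

\subsection{Negative eigenvalues}
The cumulant generating function of $bZ+\frac\lambda2(Z^2-1)$ is
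\[\frac{b^2z^2}{2(1-\lambda z)}+\frac{z^2}2\int_0^\lambda\frac{s\D s}{1-sz}\;.\]
Hence
\begin{equation}\label{eq:rho}
\log\E e^{zQ}=z^2\int\frac{\mathrm d\rho(\lambda)}{1-\lambda z}
\end{equation}
for a measure $\rho$ on $[-1,1]$ of mass $\frac12\Var Q$. Conversely, every finite measure $\rho$ defines a random variable in this way, since $z^2/(1-\lambda z)$ corresponds to compensated exponential jumps.

Let $Q_-$ be the part of $Q$ with $\lambda_j<0$. The goal of this subsection is to dominate $Q_-$ by a Gaussian. The contour in the next proof is the one Kwa\'snicki \cite{Kw} uses for L\'evy processes with completely monotone jumps.

\begin{lem}\label{lem:dom}
Let $\rho$ be a measure on $[0,1]$ of mass $s^2/2$. Let $V$ be independent of $Z$, with $\log\E e^{zV}=z^2\int(1+\lambda z)^{-1}\D\rho(\lambda)$. Then $V-Z^2/2\st sZ$.
\end{lem}

\begin{proof}
We compare the tails at a point $y\ne0$. By approximation, we may assume that $\rho$ consists of an atom $\rho_0>0$ at $0$ and a smooth positive density on $[0,1]$.

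The function $\Psi(z):=\log\E e^{zV}-yz$ extends analytically to $\mathbb C\setminus(-\infty,-1]$. Its real part is bounded below on bounded sets, and $\Psi(z)=(\rho_0+o(1))z^2$ as $z\to\infty$. On $(-1,\infty)$ it is strictly convex, with minimum $-x_0$ at a point $z_0$ of the same sign as $y$. By Laplace inversion,
\[\P(V-Z^2/2>y)=\one_{y<0}+\frac1\pi\Im\int_{z_0}^{z_0+i\infty}\frac{e^{\Psi(z)}\D z}{z\sqrt{1+z}}\;.\]

Follow the path of steepest descent from $z_0$ into the upper half-plane, parametrized by $\Psi(z)=-x$ with $x>x_0$. In terms of $w:=1/z$, this equation and its imaginary part read
\begin{equation}\label{eq:path}
\int\frac{\mathrm d\rho(\lambda)}{w+\lambda}=y-xw,\qquad\int\frac{\mathrm d\rho(\lambda)}{|w+\lambda|^2}=x\;.
\end{equation}
The second identity shows that non-real solutions are simple. It also shows that, for $x$ in a compact range, $w$ is bounded and stays away from $[-1,0]$. All other real $w$ have $\Psi\ge-x_0$. So the path continues for all $x$. It tends to infinity with $\arg z\to\pi/2$, and we may move the contour onto it.

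Put $\Theta:=\arg\frac{\sqrt{1+z}-1}{\sqrt{1+z}+1}\in(0,\pi)$. Then $\mathrm d\Theta=\Im\frac{\mathrm dz}{z\sqrt{1+z}}$ and $\cos\Theta=\kappa:=|w+1|-|w|$. Set $\Theta:=\pi\one_{y<0}$ for $x\le x_0$. Integration by parts, and the identity in law $Z=\sqrt{2x}\cos\Theta$ with $x$ exponential and $\Theta$ uniform, give respectively
\[\P(V-Z^2/2>y)=\frac1\pi\int_0^\infty e^{-x}\Theta(x)\D x,\qquad\P(sZ>y)=\frac1\pi\int_0^\infty e^{-x}\arccos\frac y{s\sqrt{2x}}\D x\;,\]
where the argument of $\arccos$ is truncated to $[-1,1]$.

We compare the integrands. For $x\le x_0$ there is nothing to prove if $y>0$. If $y<0$, then $x_0\le y^2/(2s^2)$, because $\log\E e^{zV}\ge s^2z^2/2$ on $(-1,0)$. So both integrands equal $\pi e^{-x}$.

For $x>x_0$ we must show that $\kappa s\sqrt{2x}\ge y$. Let $\E'$ denote the mean under the probability measure $\mathrm d\rho/(x|w+\lambda|^2)$. Put $\epsilon:=1-\E'\lambda\in[0,1]$ and $S:=|w+1|+|w|\ge1$. From \eqref{eq:path} and $s^2/2=x\,\E'|w+\lambda|^2$ we get
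\[y=x(\kappa S-\epsilon),\qquad\Sigma^2:=\frac{2s^2}x=(S+\kappa)^2-4\epsilon\kappa S-4\E'\lambda(1-\lambda)\;.\]
So our goal is $\kappa\Sigma\ge\kappa S-\epsilon$. With $D:=\kappa^2(1-\epsilon)+\epsilon(1-\kappa^2)\ge0$, we have
\[\Delta:=\kappa^2\Sigma^2-(\kappa S-\epsilon)^2=2\kappa SD+\kappa^4-\epsilon^2-4\kappa^2\E'\lambda(1-\lambda)\;.\]
If $0\le\kappa S\le\epsilon$, the goal is trivial. If $\kappa S>\epsilon$, then $\E'\lambda(1-\lambda)\le\epsilon(1-\epsilon)$ gives $\Delta\ge(\kappa^2-\epsilon)^2\ge0$, as required. If $\kappa<0$, we need $\Delta\le0$, and we have $\Delta\le-2|\kappa|D+\kappa^4-\epsilon^2$. This is clearly non-positive when $\epsilon\ge\kappa^2$. Otherwise we use $\kappa^2-\epsilon\le D$ and $\kappa^2+\epsilon\le2|\kappa|$.
\end{proof}

\begin{lem}\label{lem:neg}
If $\Var Q_->0.31$, then $Q_-\st\frac12+sZ$ for some $s\ge0.4$.
\end{lem}

\begin{proof}
Let $\ell\le1$ be the largest $|\lambda_j|$ occurring in $Q_-$. By \eqref{eq:rho}, $Q_-$ has the law of $V+\frac\ell2(1-Z^2)$, where $V/\ell$ is as in Lemma~\ref{lem:dom}. So $Q_-\st\frac12+s_1Z$ with $s_1^2:=\Var V=\Var Q_--\ell^2/2$.

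We may thus assume that $s_1<0.4$, and then $\ell>0.5477$. We take $s=0.4$. The upper tail is already dominated, so it remains to show that $\P(Q_-\le\frac12-0.4z)\ge\P(Z\ge z)$ for $z\ge0$.

Put $d:=\frac54(1-\ell)$ and $y:=z-d$. The probability in question is $\P(\ell Z^2/2\ge(V+0.4y)_+)$. The tail function of $Z^2$ is convex and decreasing on $[0,\infty)$. By Cauchy--Schwarz,
\[\E(V+0.4y)_+\le0.2\big(y+\sqrt{y^2+1}\big)\le0.2\big(1+y+y^2/2\big)\le\tfrac\ell2(0.66+0.61z)^2\;.\]
The last step compares the coefficients of $1$, $z$ and $z^2$, using $\ell=1-0.8d$ and $0\le d\le0.566$. By Jensen's inequality, the probability is at least $2\P(Z\ge0.66+0.61z)$.

The ratio of this quantity to $\P(Z\ge z)$ exceeds $1$ at $z=0$, and it increases with $z$. Indeed, the Gaussian hazard rate $H$ satisfies $0.61H(0.66)<0.77<H(0)$, and $2/\pi\le H'<1$ on $[0,\infty)$ by \cite{Sa}. Hence $0.61H(0.66+0.61z)<H(z)$.
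\end{proof}

\subsection{Numerical values}
Write $M:=M_{2\pi}$. Directly from the definition,
\[M(t)e^{-it/2}=\frac{2\pi-t+\sin t-i(1-\cos t)}{4\pi\sin(t/2)}=|M(t)|e^{-i\zeta(t)},\qquad\tan\zeta(t)=\frac{1-\cos t}{2\pi-t+\sin t}\;.\]

\begin{lem}\label{lem:num}
The following hold.
\begin{enumerate}
\item[(i)] On $(0,2]$ we have $t|M(t)|\ge1$ and $0.065t^2\le\zeta(t)\le0.1335t$.
\item[(ii)] The decreasing function $|M(t)|(1+t^2)^{-1/4}$ has integral less than $0.488$ over $[2,2\pi]$, and less than $0.0748$ over $[2\pi-2,2\pi]$.
\item[(iii)] The convex function $e^{-0.08t^2}/t$ has integral less than $0.43$ over $[2,2\pi]$, and less than $0.048$ over $[2\pi-2,2\pi]$. Its values at $2\pi,2\pi+2,2\pi+4,\dots$ sum to less than $0.0074$.
\end{enumerate}
\end{lem}

These are direct evaluations of explicit functions. Part (i) follows from the Taylor expansions of sine and cosine. At $t=0.5,1,1.5,2$, the values of $t|M|$ are $1.007$, $1.019$, $1.025$, $1.018$, and those of $\zeta/t^2$ are $0.0782$, $0.0749$, $0.0708$, $0.0666$. The function in (ii) takes the values
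\[0.3404,\ 0.2421,\ 0.1777,\ 0.1318,\ 0.0970,\ 0.0693,\ 0.0463,\ 0.0266,\ 0.0091\]
at $t=2,2.5,\dots,6$, and it vanishes at $2\pi$. To three decimals, its two integrals are $0.480$ and $0.073$. The integrals in (iii) are exponential integrals, with values $0.424$ and $0.047$.

\subsection{Proof of Proposition~\ref{prop:median}}
We distinguish two cases. In each we define a weight $w$, a phase $\vt_0$, an envelope $\cE$ and a constant $a$.

\emph{Case A: $\Var Q_-\le0.31$.} We use Theorem~\ref{thm:Pr} with $T=2\pi$, and put
\[w:=|M|\one_{(0,2\pi)},\qquad\vt_0:=0.3165t+\zeta(t),\qquad\cE:=(1+t^2)^{-1/4},\qquad a:=0.0125\;.\]

\emph{Case B: $\Var Q_->0.31$.} By Lemma~\ref{lem:neg} we may replace $Q_-$ by $sZ$ and $0.8165$ by $0.3165$. We keep the name $Q$ for the new variable. We use the Fourier inversion formula, and put
\[w:=1/t,\qquad\vt_0:=0.3165t,\qquad\cE:=e^{-0.08t^2},\qquad a:=0\;.\]

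Write $\E e^{itJ}=e^{-A_J-iB_J}$ and $\E e^{itQ}=e^{-A-i(B_+-B_-)}$, where by \eqref{eq:rho}
\[A(t)=\int\frac{t^2\D\rho}{1+\lambda^2t^2},\qquad B_\pm(t)=\int\frac{\lambda_\pm t^3\D\rho}{1+\lambda^2t^2}\;.\]
Put $\vt:=\vt_0+B_+-B_-$. In both cases it suffices to prove that
\[I:=\int_0^\infty w\,e^{-A_J-A}\sin(\vt+B_J)\D t>0\;.\]

Let $g(t):=t^2/(1+t^2)$. We use the following properties of $Q$.
\begin{enumerate}
\item[(Q1)] The functions $A/g$ and $A+\log\cE$ are non-decreasing. In Case~A this is where we need $\tau^2\ge\frac12(1-\sum\lambda_j^2)$.
\item[(Q2)] We have $B_+\le tA$. Moreover, $B_+/t$ is non-decreasing and $B_+/t^3$ is non-increasing.
\item[(Q3)] On $(0,2]$ we have $1\le tw\le1.026$ and $0.3165t-at^2+B_+\le\vt\le0.45t+B_+$. This follows from Lemma~\ref{lem:num}(i) and $B_-\le\frac14t^2\Var Q_-$.
\end{enumerate}
The jumps of $J$ lie in $[-1,1]$, and $1/\sin y-1/y$ increases on $(0,\pi)$. This gives the following properties of $J$.
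\begin{enumerate}
\item[(J1)] On $(0,2]$ we have $|B_J|\le(t/\sin t-1)A_J'$.
\item[(J2)] If $0\le t\le s\le2\pi-t$, then $A_J(s)\ge A_J(t)$.
\end{enumerate}

\emph{Step 1: high frequencies.} Put $\Sigma:=\sum_{n\ge0}(w\cE)(2\pi+2n)$, which is $0$ in Case~A, and
\[\cK(t):=\int_0^t\big((w\cE)(2\pi-s)+(2-s)\Sigma\big)\D s\;.\]
We claim that
\begin{equation}\label{eq:high}
\int_2^\infty w\cE e^{-A_J}\le\int_0^2\cK'e^{-A_J}+e^{-A_J(2)}\int_2^{2\pi-2}w\cE\;.
\end{equation}
The range $[2,2\pi]$ is handled by (J2). On $[2\pi,\infty)$, convexity bounds $w\cE$ by $\sum_n(w\cE)(2\pi+2n)\Lambda(t-2\pi-2n)$, where $\Lambda(t):=(1-|t|/2)_+$. Both $e^{-A_J}$ and $\Lambda$ are positive definite. So the integral of $e^{-A_J}$ against any translate of $\Lambda$ is at most $\int\Lambda e^{-A_J}=\int_0^2(2-s)e^{-A_J(s)}\D s$. This proves \eqref{eq:high}.

By Lemma~\ref{lem:num}, in both cases we have
\begin{equation}\label{eq:consts}
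\cK(t)\le0.056\,t\,\cE(t)\quad\text{for }t\le2,\qquad\qquad\cK(2)+\int_2^{2\pi-2}w\cE\le0.73\,\cE(2)\;.
\end{equation}

\emph{Step 2: eliminating $J$.} Let $t_1$ be the largest $t\le2$ with $0.45t+B_+(t)\le\pi$, and put
\[\Gamma(t):=e^{A(t)}\int_0^tw\,e^{-A}\sin\vt\;.\]
On $(0,t_1]$ we use $\sin(\vt+B_J)\ge\sin\vt-|B_J|$ and (J1). Beyond $t_1$ we use $\sin\ge-1$, the bound $A_J\ge A_J(t_1)$ on $[t_1,2]$, (Q1) and \eqref{eq:high}. Integrating by parts and inserting \eqref{eq:consts}, we obtain
\[I\ge\int_0^{t_1}(\Gamma-P)\,e^{-A}A_J'e^{-A_J}\D t+e^{-A_J(t_1)-A(t_1)}\big(\Gamma(t_1)-P_1\big)\;,\]
where
\[P(t):=1.026\Big(\frac1{\sin t}-\frac1t\Big)+0.056t,\qquad P_1:=1.026\int_{t_1}^2e^{A(t_1)-A(s)}\frac{\mathrm ds}s+0.73\,e^{A(t_1)-A(2)}\;.\]
Since $A_J'\ge0$ on $[0,2]$, it remains to show that
\begin{equation}\label{eq:goal}
\Gamma(t)\ge P(t)\quad\text{for all }t\le t_1,\qquad\text{and}\qquad\Gamma(t_1)>P_1\;.
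\end{equation}
Note that $P_1=0.73$ if $t_1=2$. Note also that $P(t)/t$ is increasing. At $t=1.55$, $1.9$ and $2$ it is less than $0.292$, $0.343$ and $0.364$, respectively.

\emph{Step 3: small phase.} Suppose that $t\le t_1$ and $B_+(t)\le\pi-0.7665t$. For $s\le t$, (Q3) shows that $\vt(s)$ lies between $0.3165s-as^2$ and $\pi-0.3165s$. Hence
\[w(s)\sin\vt(s)\ge0.3165-as-0.0053s^2\;.\]
The right-hand side is decreasing. Its mean over $[0,t]$ is at least $0.2969$ in Case~A and at least $0.3094$ in Case~B. Also $e^{A(t)-A(s)}\ge\cE(s)/\cE(t)$, which is decreasing in $s$. So Chebyshev's integral inequality and Jensen's inequality give
\[\frac{\Gamma(t)}t\ge0.2969\exp\Big(\frac12-\frac{\arctan t}{2t}\Big)\quad\text{in Case A},\qquad\frac{\Gamma(t)}t\ge0.3094\exp\Big(\frac{0.16t^2}3\Big)\quad\text{in Case B}\;.\]
Both bounds increase with $t$. At $t=0$, $1.55$, $1.9$ and $2$ they exceed $0.296$, $0.351$, $0.367$ and $0.371$, respectively. Thus $\Gamma(t)\ge P(t)$, and $\Gamma(t)>0.73$ if $t=2$.

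\emph{Step 4: large phase.} Suppose that $t\le t_1$ and $B_+(t)>\pi-0.7665t$. Then $B_+(t)>1.6$, and $\alpha:=A(t)\ge B_+(t)/t>0.8$. By (Q2) and (Q3), for $x\in(0,1]$ we have $0\le\vt(xt)\le\pi x$. For $x\le0.7$ we also have $\vt(xt)\ge0.299tx+1.6x^3$. This lower bound is at most $0.97$, and $\sin\pi x\ge1.15x$ for $x\le0.7$. Therefore
\[\sin\vt(xt)\ge0.83\,(0.299tx+1.6x^3)\qquad\text{for }x\le0.7\;.\]
By (Q1), $A(t)-A(xt)\ge\alpha(1-x^2)/(1+4x^2)$. On $[0,0.7]$, the fraction has mean at least $0.598$ under the uniform weight, and at least $0.364$ under the weight $x^2$. By Jensen's inequality, the range $x\le0.7$ contributes to $\Gamma(t)$ at least
\begin{equation}\label{eq:gain}
0.83\,\big(0.209\,t\,e^{0.598\alpha}+0.182\,e^{0.364\alpha}\big)\;.
\end{equation}
This is at least $0.279t+0.2$. So again $\Gamma(t)\ge P(t)$, and $\Gamma(t)>0.73$ if $t=2$.

\emph{Step 5: the case $t_1<2$.} It remains to show that $\Gamma(t)>P_1$ for $t=t_1<2$. Now $B_+(t)=\pi-0.45t$, so Step~4 applies with $\alpha\ge\pi/t-0.45>1.12$. Since $te^{b/t}\ge eb$ for all $b>0$, we get $te^{0.598\alpha}\ge3.9$. So \eqref{eq:gain} is at least $0.9$. For $x\in[0.7,1]$ we have $0.3\pi\le\vt(xt)\le\pi x$, and hence $\sin\vt(xt)\ge\sin\pi x$. This range adds at least $\int_{0.7}^1x^{-1}\sin\pi x\D x>0.16$. Thus $\Gamma(t)>1.06$.

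For $s\in[t,2]$, (Q1) gives
\[A(s)-A(t)\ge\alpha\,\frac{s^2-t^2}{t^2(1+s^2)}\ge0.4\,\alpha\log\frac st\;.\]
Put $y:=\log(2/t)$. Then for every positive $\kappa\le0.4\alpha$, and in particular for $\kappa\le0.2\pi e^y-0.18$,
\[P_1\le1.026\,\frac{1-e^{-\kappa y}}\kappa+0.73\,e^{-\kappa y}\;.\]
If $y\le0.3$, this is at most $1.026y+0.73<1.04$. If $0.3\le y\le0.7$, we take $\kappa=0.66$ and get $P_1<1.04$. If $y\ge0.7$, we take $\kappa=1.08$ and get $P_1\le0.95$. This establishes \eqref{eq:goal}, and with it Proposition~\ref{prop:median} and Theorem~\ref{thm:ext}.\qed

\section{Removal flip processes}\label{sec:rem}
Fix a graph $F$ on $[k]$ with $m\ge2$ edges. Trajectories of the $F$-removal rule are pointwise non-increasing, and the destinations are exactly the graphons with $t(F,W)=0$, each of which is a fixed point \cite[Fact 10.5]{AHHS}. By \cite[Lemma 10.6]{AHHS} and its proof, every symmetric measurable $S\subset\Omega^2$ satisfies
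\begin{equation}\label{eq:flow}
\int_S(W-\Phi^TW)=2\int_0^T\!\!\int_{\Omega^k}\Big(\sum_{ij\in E(F)}\one_S(x_i,x_j)\Big)\prod_{ij\in E(F)}\Phi^tW(x_i,x_j)\D\pi^k\D t\;.
\end{equation}
Put $\ell(W):=\|W-\dest(W)\|_1$. By monotonicity, this is also the cut norm of $W-\dest(W)$. Taking $S=\Omega^2$ in \eqref{eq:flow} gives
\begin{equation}\label{eq:ell}
\frac{\mathrm d}{\mathrm dt}\ell(\Phi^tW)=-2m\,t(F,\Phi^tW)\;.
\end{equation}

\subsection{Distance to the destination}
The idea behind part (ii) of the next lemma is that every removed copy of $F$ uses up an edge from any set that meets all copies. The same count appears for finite graphs in the proof of \cite[Theorem 10.14]{AHHS}, and part (i) is as in the proof of \cite[Proposition 10.10]{AHHS}.

\begin{lem}\label{lem:far}
The following hold.
\begin{enumerate}
\item[(i)] If $G$ is $\eps$-far, then $\ell(W_G)>\eps$.
\item[(ii)] If $\ell(W)>\eps$, then $t(F,W)\ge(\ell(W)/\eps)^m\,\delta_F(\eps/m)$.
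\end{enumerate}
\end{lem}

\begin{proof}
The graphon $\dest(W_G)$ has the same steps as $W_G$, and its support is an $F$-free subgraph of $G$. The remaining edges of $G$ have been removed completely, which gives (i).

For (ii), take a symmetric set $S$. The sum in \eqref{eq:flow} is at least $1$ unless all edges of $F$ avoid $S$. Using \eqref{eq:ell} and $\Phi^tW\le W$, we get
\begin{equation}\label{eq:cover}
\int(W-\Phi^TW)\le m\int_SW+2mT\cdot t(F,W\one_{\Omega^2\setminus S})\;.
\end{equation}
Suppose that $t(F,W)<\delta_F(\eps/m)$. Choose $n$-vertex graphs $G_n$ with $W_{G_n}\to W$ in the cut norm. For large $n$, the graph $G_n$ is not $(\eps/m)$-far. So it has a set of edges which meets every copy of $F$ and corresponds to a set $S$ of measure at most $\eps/m$. Only non-injective homomorphisms of $F$ avoid these edges. Hence \eqref{eq:cover} gives
\[\int(W_{G_n}-\Phi^TW_{G_n})\le\eps+O(T/n)\;.\]
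Letting $n\to\infty$ and then $T\to\infty$, we find that $\ell(W)\le\eps$.

We have shown that $\ell(W)>\eps$ implies $t(F,W)\ge\delta_F(\eps/m)$. The velocity is homogeneous of degree $m$, so $\Phi^t(\lambda W)=\lambda\Phi^{\lambda^{m-1}t}W$ and $\ell(\lambda W)=\lambda\ell(W)$ for $\lambda\in(0,1]$. Apply the implication to $\lambda W$, and let $\lambda\downarrow\eps/\ell(W)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rem}}
We begin with \eqref{eq:tau}. The function $f(t):=\ell(\Phi^tW)$ is strictly decreasing while it is positive. While $f>\eps$, equation \eqref{eq:ell} and Lemma~\ref{lem:far}(ii) give $f'\le-2m\,\delta_F(\eps/m)(f/\eps)^m$. So $f$ reaches $\eps$ within time
\[\int_\eps^\infty\frac{(\eps/y)^m\D y}{2m\,\delta_F(\eps/m)}=\frac\eps{2m(m-1)\,\delta_F(\eps/m)}\;.\]
Conversely, if $G$ is $2\eps$-far, then \eqref{eq:ell} and Lemma~\ref{lem:far}(i) give $\ell(\Phi^TW_G)>2\eps-2mT\,t(F,G)$. Choosing $t(F,G)$ close to $\delta_F(2\eps)$ yields the lower bound.

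We turn to \eqref{eq:omega}. With $T:=\tau_F(\eps/3)+1$ we have
\[\|\dest(U)-\dest(W)\|_\square\le\tfrac23\eps+e^{C_kT}\|U-W\|_\square\;.\]
So the lower bound follows from \eqref{eq:tau}.

For the upper bound, put $\eta:=\omega_F(\eps)$ and $n:=2^{\lceil(23/\eta)^2\rceil}$. Let $G$ be $2\eps$-far, and put $W:=W_G$. With probability at least $\frac12$, the graph $\G(n,W)$ has a representation $U$ with $\|U-W\|_\square<\eta$. If $t(F,U)=0$, then $\dest(U)=U$, and so
\[\int\dest(W)\ge\int U-\eps\ge\int W-2\eps\;.\]
This contradicts Lemma~\ref{lem:far}(i).

So with probability at least $\frac12$, the graph $\G(n,W)$ contains a homomorphic image of $F$. By the union bound, some such image $F'$ has $t(F',W)\ge\frac12(kn)^{-k}$. The graph $F$ is contained in the $k$-fold blow-up of $F'$, so H\"older's inequality gives $t(F,W)\ge t(F',W)^{k^k}$. Hence $\delta_F(2\eps)\ge\exp(-O_F(\eta^{-2}))$, which is the required bound.\qed

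\end{document}
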